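% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\def\Hc{{\Cal H}}
\def\Kc{{\Cal K}}
\def\Lc{{\Cal L}}
\def\Ec{{\Cal E}}
\def\Wc{{\Cal W}}
\def\Mc{{\Cal M}}
\def\bh{{\Cal B}({\Cal H})}
\def\CC{{\Bbb C}}
\def\RR{{\Bbb R}}
\def\bV{{\bold V}}
\def\bG{{\bold G}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\area{\operatorname{area}}
\def\vol{\operatorname{vol}}

\topmatter
\title Normal Dilations and Putnam Inequalities
for Sum-Normal Tuples \endtitle
\abstract
A commuting tuple $T=(T_1,\dots,T_d)$ of Hilbert space operators is
sum-normal if $\sum_j[T_j^*,T_j]=0$, and sum-hyponormal if this sum is
positive. Chavan, Reza and Sequeira asked whether sum-normal tuples are
normal, and whether compact sum-hyponormal tuples are. We show that both
answers are negative for every $d\ge2$, and find sharp conditions under
which they become positive. Every sum-normal tuple has a commuting normal
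dilation to which its commutant lifts isometrically. Every sum-normal pair
satisfies $\pi\|[T_j^*,T_k]\|\le\vol(\sigma(T))^{1/2}$, where $\sigma(T)$ is
the Taylor spectrum. A compact set in $\CC^2$ contains the spectrum of a
nonnormal sum-normal pair if and only if it supports a nonzero function in
$W^{1,2}(\RR^4)$. Sum-hyponormal $d$-tuples in the Schatten class $S_p$ are
necessarily normal if and only if $p\le 2d/(d-1)$.

\noindent{\it 2020 Mathematics Subject Classification}:
Primary 47A13; 47B20 Secondary 47A20; 46L07; 31B15

\noindent{\it Key words and phrases}: sum-normal tuple; Putnam inequality;
completely positive projection; normal dilation; Taylor spectrum
\endabstract
\endtopmatter

\document

\head 1. Introduction\endhead

Let $T=(T_1,\dots,T_d)$ be a commuting tuple of bounded operators on a
complex Hilbert space $\Hc$. It is called {\it sum-normal} when
$$\sum_{j=1}^d(T_j^*T_j-T_jT_j^*)=0$$
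and {\it sum-hyponormal} when the left side is a positive operator. It is
{\it normal} when every $T_j$ is normal. For $d=1$ the first two classes are
the normal and the hyponormal operators, and Putnam's inequality
\cite{Pu70} bounds the self-commutator by the area of the spectrum. Looking
for a version of this theory in several variables, Chavan, Reza and Sequeira
posed the following problem (Question~1.3 in \cite{CRS26}).
\roster
\item"(i)" Must a sum-hyponormal tuple of compact operators be sum-normal, or
normal?
\item"(ii)" Must a sum-normal tuple be normal?
\item"(iii)" Which additional conditions make a sum-normal tuple normal, or a
sum-hyponormal tuple hyponormal?
\endroster

Our approach comes from Prunaru's study of spherical isometries
\cite{Pr07}. He averages the completely positive maps attached to the
operators, obtains a projection onto their fixed points, and shows that the
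operators become central, hence normal, in the Stinespring dilation of this
projection. A sum-normal tuple need not be a spherical isometry. However,
sum-normality says exactly that the map
$X\mapsto\sum_j(T_j^*XT_j+T_jXT_j^*)$ acts on the commutant of $T$ as
$X\mapsto DX+XD$ with $D=\sum_jT_j^*T_j$. The difference of these two maps
generates a semigroup of unital completely positive maps, and Prunaru's
argument can be applied to that semigroup. We obtain a commuting normal
dilation of $T$, a lifting of its commutant, and Putnam's inequality for
every polynomial in $T$ (see Theorem~2.3).

For pairs, the semigroup also fixes the inverses of the operators
$\sum_j(T_j-\lambda_j)^*(T_j-\lambda_j)$ for $\lambda$ off the Taylor
spectrum. The dilation turns these inverses into Newtonian potentials on
$\RR^4$. This leads to a Putnam inequality in terms of the four-dimensional
volume of the Taylor spectrum, and to a description of the compact sets on
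which every sum-normal pair is normal (see Theorem~3.5). The closed ball is
not such a set, so the answer to (ii) is negative. For sum-normal pairs this
also gives a complete answer to (iii) among conditions that prescribe a
compact set containing the spectrum. Finally, we show that the answer to (i)
is negative, and that it becomes positive in the Schatten class $S_p$
precisely for $p\le2d/(d-1)$ (see Theorem~4.1 and Example~4.2).

\head 2. Sum-normal tuples and their harmonic operators\endhead

The following result is part of Theorem~2.2 in \cite{Pr07}, where it is
deduced from an identity of Choi and Effros \cite{CE77}.

\proclaim{Theorem~2.1}
Let $\Phi\colon\bh\to\bh$ be a unital completely positive idempotent with
range $\Ec$. Let $\Pi\colon C^*(\Ec)\to{\Cal B}(\Kc)$, together with the
isometry $V\colon\Hc\to\Kc$, be the minimal Stinespring dilation of the
restriction of $\Phi$ to $C^*(\Ec)$. Then $\Pi$ and $\Phi$ have the same
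kernel in $C^*(\Ec)$, and $Y\mapsto V^*YV$ maps $\Pi(C^*(\Ec))$ completely
isometrically onto $\Ec$.
\endproclaim

We also use Alexander's inequality \cite{Al73}. For a compact set
$F\subset\CC$, the uniform distance on $F$ from $\bar z$ to the rational
functions with poles off $F$ is at most $(\area(F)/\pi)^{1/2}$.

\definition{Definition~2.2}
Let $T$ be sum-normal and put $D=\sum_jT_j^*T_j=\sum_jT_jT_j^*$. For
$X\in\bh$ define
$$\Lc(X)=-\sum_j[T_j^*,[T_j,X]]
=\sum_j(T_j^*XT_j+T_jXT_j^*)-DX-XD.\tag2.1$$
We call $X$ {\it harmonic} if $\Lc(X)=0$, and we write $\Ec(T)$ for the
space of harmonic operators.
\qed
\enddefinition

The first expression in (2.1) shows that $\Lc$ does not change when $T$ is
replaced by $T-\lambda$ with $\lambda\in\CC^d$. It also shows that the
commutant $\{T\}'$ is contained in $\Ec(T)$. The second expression shows that
$\Lc$ commutes with taking adjoints, and that $T$ and $T^*$ have the same
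$\Lc$. Expanding both sides, one checks that
$$\Lc(X^*X)-\Lc(X)^*X-X^*\Lc(X)
=\sum_j\bigl([T_j,X]^*[T_j,X]+[T_j^*,X]^*[T_j^*,X]\bigr).\tag2.2$$

We write $\sigma(T)$ for the Taylor spectrum and $\sigma_{ap}(T)$ for the
joint approximate point spectrum, which is contained in $\sigma(T)$.

\proclaim{Theorem~2.3}
Let $T=(T_1,\dots,T_d)$ be a sum-normal tuple on $\Hc$.
\roster
\item"(1)" There is a unital completely positive idempotent $\Phi$ on $\bh$
with range $\Ec(T)$ such that $\Phi\circ\Lc=0$.
\item"(2)" Let $\Pi$ and $V$ be associated with $\Phi$ as in Theorem~2.1.
Then $X=V^*\Pi(X)V$ for every harmonic $X$. The operators $N_j=\Pi(T_j)$ lie
in the center of the range of $\Pi$. Thus $N=(N_1,\dots,N_d)$ is a commuting
normal tuple, and $\sigma(N)\subset\sigma_{ap}(T)$.
\item"(3)" The restriction of $\Pi$ to $\{T\}'$ is a completely isometric
homomorphism into $\{N\}'$. In particular, $p(T)=V^*p(N)V$ and
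$\|p(T)\|=\max_{\sigma(N)}|p|$ for every polynomial $p$.
\item"(4)" If $S=p(T)$ for a polynomial $p$, then
$\pi\|[S^*,S]\|\le\area(\sigma(S))$.
\item"(5)" If every $\sigma(T_j)$ has area zero, then $T$ is normal. In
particular, a sum-normal tuple of compact operators is normal, and a
quasinilpotent sum-normal tuple is zero.
\endroster
\endproclaim

\demo{Proof}
Write $\Lc=\Lc_1+\Lc_2$, where $\Lc_2(X)=-DX-XD$. Since $\Lc_1$ is completely
positive, so is $e^{t\Lc_1}$ for $t\ge0$. The map
$e^{t\Lc_2}(X)=e^{-tD}Xe^{-tD}$ is completely positive as well. By the Lie
product formula $e^{t\Lc}$ is completely positive, and it is unital because
$\Lc(1)=0$. Put
$$\Phi_n=\frac1n\int_0^ne^{t\Lc}\,dt,$$
and let $\Phi(X)$ be the weak* limit of $\Phi_n(X)$ along a fixed free
ultrafilter. Then $\Phi$ is unital, is completely positive, and fixes every
harmonic operator. Moreover
$\Lc\Phi_n=\Phi_n\Lc=(e^{n\Lc}-\text{id})/n$ tends to zero in norm. Since
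$\Lc$ is weak* continuous, we get $\Lc\Phi=\Phi\Lc=0$. This proves (1).

If $X$ is harmonic, then $X=\Phi(X)=V^*\Pi(X)V$. For such an $X$, the left
side of (2.2) equals $\Lc(X^*X)$, which is annihilated by $\Phi$. The terms on
the right side are positive, so $\Phi$ annihilates each of them. They belong
to $C^*(\Ec(T))$, because $T_j$ is harmonic. By Theorem~2.1 they are
annihilated by $\Pi$, and therefore $[N_j,\Pi(X)]=0$. The space $\Ec(T)$ is
selfadjoint and generates the domain of $\Pi$, so $N_j$ is central. If
$\lambda\notin\sigma_{ap}(T)$, then
$\sum_j(T_j-\lambda_j)^*(T_j-\lambda_j)$ is invertible. Its image under $\Pi$
is then invertible, which means that $\lambda\notin\sigma(N)$. This proves
(2). Assertion (3) follows from (2) and the inclusion $\{T\}'\subset\Ec(T)$.

To prove (4), put $M=\Pi(S)$ and $\xi=MV-VS$. Then $V^*\xi=0$, so that
$$\xi^*\xi=V^*M^*\xi=V^*M^*MV-S^*S.$$
Let $r$ be a rational function with poles off $\sigma(S)$. Both $r(S)$ and
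$r(S)S$ belong to $\{T\}'$, and hence
$V^*r(M)\xi=r(S)S-r(S)S=0$. It follows that
$\|\xi\|^2\le\|M^*-r(M)\|\,\|\xi\|$. Since $M$ is normal and
$\sigma(M)\subset\sigma(S)$, Alexander's inequality gives
$\pi\|\xi\|^2\le\area(\sigma(S))$. The same argument applied to $T^*$ gives
the same bound for $\xi'=M^*V-VS^*$, and
$\xi^{\prime*}\xi'=V^*MM^*V-SS^*$. Thus
$[S^*,S]=\xi^{\prime*}\xi'-\xi^*\xi$ is a difference of two positive
operators of norm at most $\area(\sigma(S))/\pi$. This proves (4), and (5) is
an immediate consequence.
\qed
\enddemo

Chavan, Reza and Sequeira \cite{CRS26} proved that sum-hyponormal tuples on
finite-dimensional spaces are normal, and that sum-hyponormal tuples of
nilpotent operators vanish. They also proved a Putnam inequality for
sum-hyponormal tuples whose imaginary parts commute. They showed that a
sum-normal tuple with this extra property is normal, so their inequality does
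not apply to the nonnormal sum-normal tuples constructed below.

The map $\Lc$ is a generator of Lindblad's form \cite{Li76}, and the range of
$\Pi$ is the Poisson boundary of its semigroup in the sense of Izumi
\cite{Iz02}. The proofs of (1) and (2) follow the plan of Lemma~2.7 and
Theorem~2.9 in \cite{Pr07}, with (2.2) supplying centrality. The proof of (4)
adapts the argument given by Axler and Shapiro \cite{AS85} for subnormal
operators.

\head 3. Sum-normal pairs associated with compact sets\endhead

We identify $\CC^2$ with $\RR^4$ and denote Lebesgue measure by $\vol$ or
$d\lambda$. We write $\partial_j,\bar\partial_j$ for the Wirtinger
derivatives and $\Delta=4\sum_j\partial_j\bar\partial_j$ for the Laplacian.
For a compact set $K\subset\CC^2$, let $\Wc(K)$ be the space of functions in
the Sobolev space $W^{1,2}(\RR^4)$ which vanish almost everywhere off $K$.
This space is nonzero if $K$ has an interior point, and it is zero if
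$\vol(K)=0$.

We begin by constructing nonnormal pairs.

\proclaim{Proposition~3.1}
If $\Wc(K)\ne\{0\}$, there is a sum-normal pair $T$ which is not normal and
satisfies $\sigma(T)\subset K$.
\endproclaim

\demo{Proof}
Define two maps from $\Wc(K)$ into $L^2(K)\oplus L^2(K)$ by
$$\delta_1u=(\bar\partial_1u,\bar\partial_2u),\qquad
\delta_2u=(\partial_2u,-\partial_1u).$$
By Plancherel's theorem, $\|\delta_1u\|=\|\delta_2u\|=\frac12\|\nabla u\|$.
By Poincar\'e's inequality this is an equivalent norm on $\Wc(K)$. Hence the
ranges $\Mc_1$ and $\Mc_2$ of $\delta_1$ and $\delta_2$ are closed.
Integration by parts gives
$(\bar\partial_1u,\partial_2v)=(\bar\partial_2u,\partial_1v)$ for all
$u,v\in W^{1,2}(\RR^4)$, so $\Mc_1\perp\Mc_2$. Let $P_i$ be the projection
onto $\Mc_i$, and let $\Hc$ be the orthogonal complement of
$\Mc_1\oplus\Mc_2$.

Multiplication by $z_j$ leaves $\Mc_1$ invariant, and multiplication by
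$\bar z_j$ leaves $\Mc_2$ invariant. Therefore $\Hc=\Mc_2^\perp\ominus\Mc_1$
is a difference of two subspaces invariant under $z_1$ and $z_2$. The
compressions $T_1,T_2$ of these multiplications to $\Hc$ consequently
commute. For $f=(f_1,f_2)\in\Hc$ we have orthogonal decompositions
$$z_jf=T_jf+P_1z_jf,\qquad \bar z_jf=T_j^*f+P_2\bar z_jf.$$
Since $\|z_jf\|=\|\bar z_jf\|$, it follows that
$$([T_j^*,T_j]f,f)=\|P_2\bar z_jf\|^2-\|P_1z_jf\|^2.$$

For $g\in L^2(K)$ put
$\|g\|_*=\sup\{|(g,u)|\colon u\in\Wc(K),\ \|\nabla u\|\le2\}$.
The product rule gives
$$\alignat2
\bar z_1\delta_1u&=\delta_1(\bar z_1u)-(u,0),&\qquad
\bar z_2\delta_1u&=\delta_1(\bar z_2u)-(0,u),\\
z_1\delta_2u&=\delta_2(z_1u)+(0,u),&\qquad
z_2\delta_2u&=\delta_2(z_2u)-(u,0).
\endalignat$$
Taking inner products with $f$, which is orthogonal to $\Mc_1$ and $\Mc_2$, we
find that
$$\|P_1z_jf\|=\|f_j\|_*,\qquad \|P_2\bar z_1f\|=\|f_2\|_*,\qquad
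\|P_2\bar z_2f\|=\|f_1\|_*.$$
Hence
$$([T_1^*,T_1]f,f)=\|f_2\|_*^2-\|f_1\|_*^2=-([T_2^*,T_2]f,f),\tag3.1$$
and $T$ is sum-normal. The constant vector $f=(1,0)$ belongs to $\Hc$, because
the derivatives of a compactly supported function have integral zero. If $u$
is a nonzero element of $\Wc(K)$, then $|u|\in\Wc(K)$ has positive integral,
so $\|1\|_*>0$. By (3.1), $T_1$ is not normal.

It remains to locate the spectrum. We use two facts from Section~1 of
\cite{Ta70}. First, a commuting tuple $S$ is nonsingular if
$\sum_jS_jB_j=1$ for some $B_j$ in its commutant. Second, if two among a
tuple, its restriction to an invariant subspace and the induced quotient
tuple are nonsingular, then so is the third.

For $\lambda\notin K$, choose smooth functions $b_1,b_2$ with
$\sum_j(z_j-\lambda_j)b_j=1$ near $K$. They act boundedly on $L^2(K)$ and on
$\Wc(K)$. Hence multiplication by $z-\lambda$ is nonsingular on
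$L^2(K)\oplus L^2(K)$, and also on $\Mc_1$, by means of $\delta_1$. The tuple
induced on the quotient by $\Mc_2^\perp$ is the adjoint of multiplication by
$\bar z-\bar\lambda$ on $\Mc_2$. It is nonsingular for the same reason, by
means of $\delta_2$ and the functions $\bar b_j$. Two applications of the
second fact show that the tuples on $\Mc_2^\perp$ and on $\Mc_2^\perp/\Mc_1$
are nonsingular. Thus $\lambda\notin\sigma(T)$.
\qed
\enddemo

For the converse we need a standard truncation lemma, whose short proof we
include.

\proclaim{Lemma~3.2}
Suppose that $\Wc(K)=\{0\}$. If $w\in L^1_{loc}(\RR^4)$ vanishes off $K$ and
$\Delta w$ is a measure, then $w=0$ almost everywhere.
\endproclaim

\demo{Proof}
We may assume that $w$ is real. The measure $\Delta w$ has compact support,
hence finite total variation $\|\Delta w\|$. Let $w_n$ be standard
mollifications of $w$, and put $v_n=\arctan w_n$. Then
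$$\int|\nabla v_n|^2\le\int\nabla v_n\cdot\nabla w_n
=-\int v_n\Delta w_n\le\frac\pi2\|\Delta w\|.$$
Since $v_n\to\arctan w$ in $L^2$, we get $\arctan w\in\Wc(K)$. Hence $w=0$.
\qed
\enddemo

Now let $T$ be an arbitrary sum-normal pair, and let $\Pi$, $V$ and $N$ be as
in Theorem~2.3. Let $E$ be the spectral measure of $N$, which is supported in
$\sigma(T)$. A boldface letter will denote the direct sum of two copies of an
operator. For a pair $S$ of operators or of scalars, put
$$\alpha(S)=\pmatrix S_1&S_2\\-S_2^*&S_1^*\endpmatrix.$$
By Vasilescu's theorem \cite{Va77}, a commuting pair $S$ is Taylor
nonsingular if and only if $\alpha(S)$ is invertible. For $z\in\CC^2$ we have
$\alpha(z)^*\alpha(z)=|z|^2$, and $\alpha$ is real linear.

Put $A_\lambda=\alpha(T-\lambda)$ and
$D_\lambda=\sum_j(T_j-\lambda_j)^*(T_j-\lambda_j)$. The pair $T-\lambda$ is
commuting and sum-normal, and these two properties together say that
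$$A_\lambda A_\lambda^*=D_\lambda\oplus D_\lambda.\tag3.2$$
If $\eps>0$, or if $\eps=0$ and $\lambda\notin\sigma(T)$, we can define
$$G_\eps(\lambda)=(D_\lambda+\eps)^{-1},\qquad
Q_\eps(\lambda)=1-A_\lambda^*\bG_\eps(\lambda)A_\lambda.$$
By (3.2), $Q_\eps=\eps(A_\lambda^*A_\lambda+\eps)^{-1}\ge0$. In particular
$Q_0=0$. Let $q_\eps(\lambda)\in\bh$ be the sum of the two diagonal entries
of $Q_\eps(\lambda)$. Positivity of $Q_\eps$ implies that
$$0\le Q_\eps\le2(q_\eps\oplus q_\eps).\tag3.3$$
Finally, let $\Lambda$ be the following differential operator in the variable
$\lambda$, which takes scalar or operator functions to $2\times2$ matrices:
$$\Lambda=\pmatrix\partial_1&-\bar\partial_2\\
\partial_2&\bar\partial_1\endpmatrix.$$

\proclaim{Lemma~3.3}
Wherever $G_\eps$ is defined, we have
\roster
\item"(a)" $\Lc(G_\eps)=2\eps G_\eps-q_\eps$;
\item"(b)" $-\frac14\Delta G_\eps=G_\eps q_\eps G_\eps$;
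\item"(c)" $\bG_\eps Q_\eps=\bG_\eps-(\Lambda G_\eps)A_\lambda$.
\endroster
\endproclaim

\demo{Proof}
Write $S=T-\lambda$ and $G=G_\eps(\lambda)$. Multiplying out the matrices, we
get
$$q_\eps=2-\sum_j(S_j^*GS_j+S_jGS_j^*).$$
Since $\Lc$ can be computed from $S$, and $D_\lambda G=GD_\lambda=1-\eps G$,
this gives (a). Next, $\partial_jG=GS_j^*G$ and $\bar\partial_jG=GS_jG$. Thus
$\Lambda G=\bG A_\lambda^*\bG$, which gives (c). Differentiating once more,
we obtain
$$\partial_j\bar\partial_jG=G(S_j^*GS_j+S_jGS_j^*-1)G,$$
and (b) follows by summing over $j$.
\qed
\enddemo

By (a), the operator $G_0(\lambda)$ is harmonic for every
$\lambda\notin\sigma(T)$. Theorem~2.3 therefore represents it as a Newtonian
potential:
$$(G_0(\lambda)x,y)=U_{x,y}(\lambda):=
\int|z-\lambda|^{-2}\,d(E(z)Vx,Vy),\qquad\lambda\notin\sigma(T).\tag3.4$$
The right side defines a locally integrable function on all of $\RR^4$, whose
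Laplacian is a measure.

To measure the failure of normality we use the operator
$$\eta=\alpha(N)\bV-\bV\alpha(T).$$
Note that $\bV^*\eta=0$, and that $\eta=\alpha(N-\lambda)\bV-\bV A_\lambda$
for every $\lambda$. Let
$$k_\lambda(z)=\Lambda\bigl(|z-\lambda|^{-2}\bigr)
=\alpha(z-\lambda)^*|z-\lambda|^{-4},$$
and for $x,y\in\Hc\oplus\Hc$ put
$$u_{x,y}(\lambda)=\sum_{a,b=1}^2\int k_\lambda(z)_{ab}\,
d(E(z)(\eta x)_b,Vy_a).$$
This is again a locally integrable function on $\RR^4$. Since
$k_\lambda(z)\alpha(z-\lambda)=|z-\lambda|^{-2}$, the second formula for
$\eta$ gives the following identity of distributions on $\RR^4$:
$$u_{x,y}=\sum_aU_{x_a,y_a}-\sum_{a,b}\Bigl(
\Lambda_{ab}U_{(\alpha(T)x)_b,y_a}
-\sum_c\alpha(\lambda)_{bc}\Lambda_{ab}U_{x_c,y_a}\Bigr).\tag3.5$$
If each $U_{x',y'}$ is replaced by $(G_\eps x',y')$, the right side of (3.5)
becomes $((\bG_\eps-(\Lambda G_\eps)A_\lambda)x,y)$. By Lemma~3.3(c) this
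equals $(\bG_\eps Q_\eps x,y)$.

\proclaim{Lemma~3.4}
For all $x,y\in\Hc\oplus\Hc$, the function $u_{x,y}$ vanishes off $\sigma(T)$
and
$$\int_{\sigma(T)}u_{x,y}\,d\lambda=\frac{\pi^2}2(\eta x,\eta y).$$
Moreover, $\|[T_j^*,T_k]\|\le\frac12\|\eta\|^2$ for $j,k\in\{1,2\}$.
\endproclaim

\demo{Proof}
Off $\sigma(T)$, (3.4) and (3.5) give $u_{x,y}=(\bG_0Q_0x,y)=0$. Let $B$ be
an open ball centered at the origin and containing $\sigma(T)$. By Newton's
theorem on the attraction of a ball,
$$\int_B(z-\lambda)|z-\lambda|^{-4}\,d\lambda=\frac{\pi^2}2z,\qquad z\in B.$$
Fubini's theorem now gives
$$\int_Bu_{x,y}\,d\lambda=\frac{\pi^2}2(\alpha(N)^*\eta x,\bV y)
=\frac{\pi^2}2(\eta x,\eta y),$$
where the last equality holds because $\bV^*\eta=0$.

For the last assertion, put $Z=V^*(N_1^*N_1+N_2^*N_2)V$. Then
$$\eta^*\eta=Z\oplus Z-\alpha(T)^*\alpha(T)
=\pmatrix Z-T_1^*T_1-T_2T_2^*&-[T_1^*,T_2]\\
-[T_2^*,T_1]&Z-T_2^*T_2-T_1T_1^*\endpmatrix.$$
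The selfadjoint matrix $\eta^*\eta-\frac12\|\eta\|^2$ has norm at most
$\frac12\|\eta\|^2$, and hence so does each of its entries. This bounds
$[T_1^*,T_2]$ and $[T_2^*,T_1]$. The second diagonal entry minus the first is
$[T_1^*,T_1]-[T_2^*,T_2]=2[T_1^*,T_1]=-2[T_2^*,T_2]$, which gives the
remaining bounds.
\qed
\enddemo

We come to the main theorem.

\proclaim{Theorem~3.5}
\roster
\item"(1)" Every sum-normal pair $T$ satisfies
$$\|[T_j^*,T_k]\|\le\frac1\pi\vol(\sigma(T))^{1/2},\qquad j,k\in\{1,2\}.$$
\item"(2)" Let $K\subset\CC^2$ be compact. Every sum-normal pair $T$ with
$\sigma(T)\subset K$ is normal if and only if $\Wc(K)=\{0\}$.
\endroster
\endproclaim

\demo{Proof}
(1) Put $v=\vol(\sigma(T))$ and
$$h(z)=\int_{\sigma(T)}(z-\lambda)|z-\lambda|^{-4}\,d\lambda\in\CC^2.$$
By Lemma~3.4 and Fubini's theorem,
$\frac{\pi^2}2(\eta x,\eta y)=(\alpha(h(N))^*\eta x,\bV y)$. Hence
$$\|\eta\|\le\frac2{\pi^2}\sup_z|h(z)|.$$
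Fix $z$ and a unit vector $e\in\RR^4$. Let $\Sigma$ be the hemisphere of unit
vectors $\omega$ with $\omega\cdot e>0$. Its area is $\pi^2$, and
$\int_\Sigma(\omega\cdot e)^2\,d\omega=\pi^2/4$. Let $\ell(\omega)$ be the
length of the set $\{r>0\colon z-r\omega\in\sigma(T)\}$. The integral of
$r^3$ over this set is at least $\ell(\omega)^4/4$, so
$\int_\Sigma\ell^4\,d\omega\le4v$. Polar coordinates and H\"older's
inequality with exponents $2,4,4$ give
$$h(z)\cdot e\le\int_\Sigma(\omega\cdot e)\,\ell(\omega)\,d\omega
\le\Bigl(\frac{\pi^2}4\Bigr)^{1/2}(\pi^2)^{1/4}(4v)^{1/4}.$$
Thus $\|\eta\|^2\le(2/\pi)v^{1/2}$, and (1) follows from Lemma~3.4.

(2) One implication is Proposition~3.1. For the other, assume that
$\Wc(K)=\{0\}$ and $\sigma(T)\subset K$. By Lemma~3.4 it suffices to prove
that $u_{x,y}=0$ almost everywhere. We proceed in three steps.

{\it Step 1.} We show that for $x,y\in\Hc$,
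$$(G_\eps x,y)\to U_{x,y}\quad\text{in }L^1_{loc}(\RR^4)
\text{ as }\eps\downarrow0.\tag3.6$$
By polarization we may take $y=x$. By Lemma~3.3(b), the functions
$(G_\eps x,x)$ are superharmonic. As $\eps$ decreases to zero, they increase
to a function $g$, which equals $U_{x,x}$ off $K$ by (3.4). So $g$ is not
identically infinite. It is therefore superharmonic and locally integrable,
and $\Delta g$ is a measure. Lemma~3.2 applied to $g-U_{x,x}$ shows that
$g=U_{x,x}$ almost everywhere. Now (3.6) follows by monotone convergence.

{\it Step 2.} We show that $(q_\eps x,x)\to0$ in $L^1_{loc}$ for $x\in\Hc$.
By (2.1), the function $(\Lc(G_\eps)x,x)$ is a finite sum of terms
$(G_\eps x',y')$, with vectors $x',y'$ which do not depend on $\lambda$ or
$\eps$. By (3.6) it converges in $L^1_{loc}$ to the corresponding sum $w$ of
potentials. Off $K$ we have $w=(\Lc(G_0)x,x)=0$. Hence $w=0$ almost
everywhere, by Lemma~3.2. Also $\eps(G_\eps x,x)\to0$ in $L^1_{loc}$. The
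claim now follows from Lemma~3.3(a).

{\it Step 3.} Let $x,y\in\Hc\oplus\Hc$. By (3.6), (3.5) and the remark
following (3.5), the functions $(Q_\eps x,\bG_\eps y)$ converge to $u_{x,y}$
as distributions. For a test function $\varphi\ge0$, the Schwarz inequality
gives
$$\Bigl|\int\varphi\,(Q_\eps x,\bG_\eps y)\,d\lambda\Bigr|^2
\le\int\varphi\,(Q_\eps x,x)\,d\lambda\cdot
\int\varphi\,(Q_\eps\bG_\eps y,\bG_\eps y)\,d\lambda.$$
The first factor tends to zero, by (3.3) and Step~2. By (3.3) and
Lemma~3.3(b), the second factor is at most
$$2\sum_a\int\varphi\,(G_\eps q_\eps G_\eps y_a,y_a)\,d\lambda
=-\frac12\sum_a\int(\Delta\varphi)(G_\eps y_a,y_a)\,d\lambda,$$
and this stays bounded by (3.6). Therefore $u_{x,y}=0$ almost everywhere.
Hence $\eta=0$, and $T$ is normal.
\qed
\enddemo

Equation (3.2) is the anti-self-duality equation for a translation invariant
connection on $\RR^4$. Compressing the coordinate functions to the kernel of a
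Dirac operator, as we did in Proposition~3.1, is the idea of the Nahm
transform (see \cite{CG84} and Chapter~3 of \cite{DK90}). Here it is applied
to the trivial connection, with Dirichlet conditions on a compact set. The
estimate of $h$ is a four-dimensional version of a lemma of Ahlfors and
Beurling \cite{AB50}. The compact sets with $\Wc(K)=\{0\}$ are the sets of
uniqueness for $W^{1,2}$ of potential theory; see Chapter~11 of \cite{AH96}.

\example{Example~3.6}
Let $K$ be the closed unit ball, and let $T$ be the pair of Proposition~3.1.
Its space $\Hc$ consists of the square integrable solutions in the ball of
$$\partial_1f_1+\partial_2f_2=0,\qquad
\bar\partial_2f_1-\bar\partial_1f_2=0.$$
Take $f=(1,0)$. The vectors $(z_1,-z_2)$ and $(\bar z_1,0)$ lie in $\Hc$,
while $(z_1,z_2)=\delta_1(|z|^2-1)$. Hence
$$T_1f=\tfrac12(z_1,-z_2),\qquad T_1^*f=(\bar z_1,0).$$
The mean of $|z_j|^2$ over the ball is $1/3$, so
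$\|T_1f\|^2=\|f\|^2/6$ and $\|T_1^*f\|^2=\|f\|^2/3$. Thus
$\|[T_1^*,T_1]\|\ge1/6$, while $\vol(\sigma(T))\le\pi^2/2$.

The multiples of $T$ show that the exponent $1/2$ in Theorem~3.5(1) is the
only possible one. The computation also shows that the constant $1/\pi$ is
within a factor $3\sqrt2$ of the best constant, which we do not know.

Adding zero operators to $T$ gives a nonnormal sum-normal $d$-tuple for every
$d\ge3$. Its spectrum has volume zero in $\CC^d$, so Theorem~3.5 does not
extend as stated to $d\ge3$. In that case we have only the sufficient
condition of Theorem~2.3(5).
\endexample

\example{Example~3.7}
Let $F\subset[0,1]$ be a nowhere dense compact set of positive length, and let
$K=F\times[0,1]^3$. A function in $\Wc(K)$ has a representative which, on
almost every line parallel to the first axis, is continuous and vanishes on a
dense set. Hence $\Wc(K)=\{0\}$. Every sum-normal pair with spectrum in $K$ is
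therefore normal, although $K$ has positive volume and both of its coordinate
projections have positive area.
\endexample

\head 4. Sum-hyponormal tuples of compact operators\endhead

It is shown in \cite{CRS26} that a compact sum-hyponormal tuple is the direct
sum of a normal tuple and a quasinilpotent one. The quasinilpotent summand can
be nonzero, and we now determine the Schatten classes in which this happens.
We write $\|\cdot\|_p$ for the norm of $S_p$.

\proclaim{Theorem~4.1}
Let $d\ge2$ and $p=2d/(d-1)$. Every sum-hyponormal $d$-tuple of operators in
$S_p$ is normal.
\endproclaim

\demo{Proof}
Put $C=\sum_j[T_j^*,T_j]\ge0$ and fix a unit vector $x$. Let $P_n$ be the
projection onto the span of the vectors $T^\beta x$ with $|\beta|\le n$. Put
$R_n=P_n-P_{n-1}$, where $P_{-1}=0$. Since the $T_j$ commute, $R_n$ has rank
at most $(n+1)^{d-1}$. Since $T_j$ maps the range of $P_n$ into that of
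$P_{n+1}$, we have $(1-P_n)T_jP_n=R_{n+1}T_jR_n$. Therefore
$$\tr(P_n[T_j^*,T_j]P_n)\le\|T_jP_n\|_2^2-\|P_nT_j^*P_n\|_2^2
=\|R_{n+1}T_jR_n\|_2^2.$$
Now $(d-1)(1-2/p)=2/p$, so H\"older's inequality for singular values gives
$$(Cx,x)\le\tr(P_nCP_n)\le(n+1)^{2/p}\sum_j\|R_{n+1}T_jR_n\|_p^2.$$
The projections $R_n$ are mutually orthogonal, so the pinching inequality
gives $\sum_n\|R_{n+1}T_jR_n\|_p^p\le\|T_j\|_p^p$. It follows that
$$\sum_{n\ge0}\frac{(Cx,x)^{p/2}}{n+1}\le d^{p/2}\sum_j\|T_j\|_p^p<\infty.$$
This forces $(Cx,x)=0$. Hence $T$ is sum-normal, and it is normal by
Theorem~2.3(5).
\qed
\enddemo

The trace-class case of Theorem~4.1 is observed in \cite{CRS26}. Estimating
traces along the filtration generated by a vector is the method of
Voiculescu's proof of the Berger--Shaw theorem \cite{Vo80}; for several
variables see \cite{DY92}. The exponent cannot be increased, as we show with a
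weighted shift from the class studied in \cite{CY15}.

\example{Example~4.2}
Let $d\ge2$. Let $\{e_\beta\}$ be the standard basis of
$\ell^2({\Bbb Z}_+^d)$, and let $\epsilon_j$ be the $j$th unit multi-index.
Define
$$T_je_\beta=\Bigl(\frac{(\beta_j+1)\,n!}{(n+d)!}\Bigr)^{1/2}
e_{\beta+\epsilon_j},\qquad n=|\beta|.$$
These operators commute. Put $c_n=n!/(n+d-1)!$. Then
$\sum_jT_j^*T_je_\beta=c_ne_\beta$ for every $\beta$, and
$\sum_jT_jT_j^*e_\beta=c_ne_\beta$ for $\beta\ne0$, while $T_j^*e_0=0$. Hence
$\sum_j[T_j^*,T_j]$ is $1/(d-1)!$ times the projection onto $\CC e_0$. Thus
$T$ is sum-hyponormal and is not sum-normal.

The eigenvalue $c_n$ is of order $n^{1-d}$, and its multiplicity is of order
$n^{d-1}$. So the $T_j$ belong to $S_p$ exactly when
$\sum_nn^{(d-1)(1-p/2)}$ converges, that is, when $p>2d/(d-1)$. This answers
question (i) in the negative.

Each $T_j$ raises the degree by one, with weights tending to zero, so it is
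quasinilpotent and $\sigma(T)=\{0\}$. Consequently Theorem~2.3(4) and
Theorem~3.5(1) do not extend to sum-hyponormal tuples, and the hypothesis on
imaginary parts cannot be dropped from the Putnam inequality of \cite{CRS26}.
\endexample

\head References\endhead
\roster
\item"[AH96]" D. R. Adams and L. I. Hedberg, {\it Function Spaces and
Potential Theory}, Springer, 1996.
\item"[AB50]" L. Ahlfors and A. Beurling, {\it Conformal invariants and
function-theoretic null-sets}, Acta Math. 83 (1950), 101--129.
\item"[Al73]" H. Alexander, {\it Projections of polynomial hulls},
J. Funct. Anal. 13 (1973), 13--19.
\item"[AS85]" S. Axler and J. H. Shapiro, {\it Putnam's theorem, Alexander's
spectral area estimate, and VMO}, Math. Ann. 271 (1985), 161--183.
\item"[CRS26]" S. Chavan, Md. R. Reza and S. S. Sequeira, {\it Sum of
self-commutators of commuting operators}, arXiv:2609.19287 (2026).
\item"[CY15]" S. Chavan and D. Yakubovich, {\it Spherical tuples of Hilbert
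space operators}, Indiana Univ. Math. J. 64 (2015), 577--612.
\item"[CE77]" M.-D. Choi and E. G. Effros, {\it Injectivity and operator
spaces}, J. Funct. Anal. 24 (1977), 156--209.
\item"[CG84]" E. Corrigan and P. Goddard, {\it Construction of instanton and
monopole solutions and reciprocity}, Ann. Physics 154 (1984), 253--279.
\item"[DK90]" S. K. Donaldson and P. B. Kronheimer, {\it The Geometry of
Four-Manifolds}, Oxford University Press, 1990.
\item"[DY92]" R. G. Douglas and K. Yan, {\it A multi-variable Berger--Shaw
theorem}, J. Operator Theory 27 (1992), 205--217.
\item"[Iz02]" M. Izumi, {\it Non-commutative Poisson boundaries and compact
quantum group actions}, Adv. Math. 169 (2002), 1--57.
\item"[Li76]" G. Lindblad, {\it On the generators of quantum dynamical
semigroups}, Comm. Math. Phys. 48 (1976), 119--130.
\item"[Pr07]" B. Prunaru, {\it Some exact sequences for Toeplitz algebras of
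spherical isometries}, Proc. Amer. Math. Soc. 135 (2007), 3621--3630.
Statements are numbered as in the arXiv version of November 2005.
\item"[Pu70]" C. R. Putnam, {\it An inequality for the area of hyponormal
spectra}, Math. Z. 116 (1970), 323--330.
\item"[Ta70]" J. L. Taylor, {\it A joint spectrum for several commuting
operators}, J. Funct. Anal. 6 (1970), 172--191.
\item"[Va77]" F.-H. Vasilescu, {\it A characterization of the joint spectrum
in Hilbert spaces}, Rev. Roumaine Math. Pures Appl. 22 (1977), 1003--1009.
\item"[Vo80]" D. Voiculescu, {\it A note on quasitriangularity and
trace-class self-commutators}, Acta Sci. Math. (Szeged) 42 (1980), 195--199.
\endroster

\enddocument
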